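# A short proof of the Kim–Yoo determinant identities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a one-page, self-contained proof of the main theorem of Kim and Yoo on Macdonald's ninth variation of Schur functions. It consists of one change of basis and a count of cells on diagonals. The same change of basis gives their generalized Hamel–Goulden formula directly for every cutting strip, after a necessary correction to one hypothesis.

## 1. The theorem and its background

Let $h_{r,s}$ ($r\ge1$, $s\in\mathbb Z$) be indeterminates, and put $h_{0,s}=1$ and $h_{r,s}=0$ for $r<0$. Fix $n$ so that all partitions considered have at most $n$ parts. Macdonald's ninth variation [M] is
$$S_{\lambda/\mu}=\det\big(h_{\lambda_i-\mu_j-i+j,\ \mu_j-j+1}\big)_{i,j=1}^n .$$
Put $C(\lambda)=\{\lambda_i-i:1\le i\le n\}$. Then $S_{\lambda/\mu}$ is the minor with rows $C(\lambda)$ and columns $C(\mu)$ of the unitriangular matrix
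$$H=(h_{x-y,\,y+1})_{x,y\in\mathbb Z}.$$

Write $A-a+b$ for $(A\setminus\{a\})\cup\{b\}$. For $a\in C(\lambda)$ and $b\notin C(\lambda)$ with $b\ge-n$, define the partition $\lambda(a,b)$ by $C(\lambda(a,b))=C(\lambda)-a+b$.

The cell $(i,j)$ has *content* $j-i$, and *diagonal* $t$ consists of the cells of content $t$. A *border strip* is a connected skew shape with no $2\times2$ square. The diagonal translates of a sufficiently long border strip $\gamma$ cut $\lambda/\mu$ into border strips $\theta_1,\dots,\theta_k$, namely the connected components of their intersections with $\lambda/\mu$. We call $\gamma$ the *cutting strip* and write $[p_i,q_i]$ for the set of contents of $\theta_i$.

In the *Lascoux–Pragacz decomposition*, $\gamma$ is the rim of $\lambda$, which consists of the last cell of $\lambda$ on each diagonal. Let $\chi(P)$ be $1$ if $P$ holds and $0$ otherwise. We omit the trivial case $\mu=\lambda$ throughout.

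**Theorem 1** ([KY, Theorem 1.2]). *Let $\theta_1,\dots,\theta_k$ be the Lascoux–Pragacz decomposition of $\lambda/\mu$. For every partition $\nu$,*
$$S_{\lambda/\nu}^{k-1}S_{\mu/\nu}=\det\Big((-1)^{\chi(p_j>q_i)}S_{\lambda(q_i,p_j-1)/\nu}\Big)_{i,j=1}^k,$$
$$S_{\nu/\lambda}^{k-1}S_{\nu/\mu}=\det\Big((-1)^{\chi(p_j>q_i)}S_{\nu/\lambda(q_i,p_j-1)}\Big)_{i,j=1}^k.$$

This contains the Lascoux–Pragacz formula [LP] and a corrected form of a conjecture of Morales, Pak and Panova [MPP].

### Previous proofs

The only earlier proof of Theorem 1 that I know is that of Kim and Yoo, which was inspired by [LP]. It has four stages:

1. It quotes Bazin's identity [B].
2. It sorts the rows of the minors in that identity by inversion counts (their Theorem 3.4).
3. It identifies the ends of the strips by induction (their Lemma 4.3).
4. It removes the remaining sign by a second inversion count (their Theorem 4.4).

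They then generalize the Hamel–Goulden formula [HG], in the direction of Jin [J]. This takes three more lemmas, a gluing identity, and the strip transformations of Chen, Yan and Yang [CYY].

The Hamel–Goulden formula for the ninth variation also has lattice path proofs [BC, FK], and a recent flagged extension uses flows in planar networks [AY]. Okada [O] obtained Bazin's identity and a skew Giambelli formula from a generalized Sylvester identity, which he proved using Pfaffians.

### What is new

The contribution is the proof. Section 2 proves Theorem 1 in full using only elementary properties of determinants.

- Stages 1, 2 and 4 are replaced by a single formula, (2) below, whose case $k=1$ identifies its own matrix entries. The two ends of each strip stay paired throughout, so no global sign has to be removed.
- Stage 3 is replaced by the observation that the intervals $[p_i,q_i]$ are the components of the superlevel sets of one function.

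Section 3 derives the companion theorems of [KY] in a few lines each. Section 4 proves the generalized Hamel–Goulden formula without strip transformations, gluing identities or tableaux. Neither section is needed for Theorem 1.

I do not claim the Lemma below as a new identity. It is a signed form of Bazin's, and change of basis is a classical way to prove such identities. Expressing the sign through crossings is an idea of Postnikov [P]; see also [T, Proposition 2.12]. The Lemma is proved here from scratch.

## 2. Proof of Theorem 1

Let $v_t$ be row vectors of length $n$ over a commutative ring, indexed by integers. For an $n$-set $A$ of indices, let $[A]$ be the determinant with rows $v_t$, $t\in A$, in decreasing order of $t$. Two disjoint pairs of integers *cross* if exactly one member of one pair lies between the members of the other.

**Lemma.** *Let $A,B$ be $n$-sets with $A\setminus B=\{a_1,\dots,a_k\}$ and $B\setminus A=\{b_1,\dots,b_k\}$, where $k\ge1$. Let $c$ be the number of crossings among the pairs $\{a_i,b_i\}$. Then*
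$$\det\big(\operatorname{sgn}(a_i-b_j)\,[A-a_i+b_j]\big)_{i,j=1}^k=(-1)^c\prod_{i}\operatorname{sgn}(a_i-b_i)\cdot[A]^{k-1}[B].\tag{1}$$

*Proof.* This is a polynomial identity, so we may take the coordinates of the $v_t$ to be indeterminates and work over their fraction field. Put
$$r(t)=\#\{a\in A:a\ge t\},\qquad w_t=(-1)^{r(t)}v_t .$$
The $w_a$, $a\in A$, form a basis. Write $w_b=\sum_{a\in A}x_{a,b}\,w_a$.

In the determinant with rows $w_a$ in decreasing order, replace each $w_{a_i}$ by $w_{b_i}$. By multiplicativity, this multiplies the determinant by $\det(x_{a_i,b_j})$.

Now make the same replacements one at a time, each time sliding the new row to its place in decreasing order. The row $w_{b_i}$ passes the rows whose indices lie strictly between $a_i$ and $b_i$. Initially there are $r(b_i)-r(a_i)$ of these if $a_i>b_i$, and $r(a_i)-r(b_i)-1$ if $a_i<b_i$. An earlier replacement changes this number by $\pm1$ if its pair crosses $\{a_i,b_i\}$, and otherwise leaves it unchanged. The factor $(-1)^{r(a_i)+r(b_i)}$ from the slide cancels the signs built into $w_{a_i}$ and $w_{b_i}$. Hence
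$$\det(x_{a_i,b_j})_{i,j=1}^k=(-1)^c\prod_i\operatorname{sgn}(a_i-b_i)\cdot\frac{[B]}{[A]}.\tag{2}$$
The coefficients $x_{a,b}$ do not depend on $B$, so the case $k=1$ of (2) gives
$$x_{a,b}=\operatorname{sgn}(a-b)\,[A-a+b]/[A].$$
Substituting this into (2) gives (1). ∎

*Proof of Theorem 1.* Put $L=C(\lambda)$ and $M=C(\mu)$. Let $d(t)$ be the number of cells of $\lambda/\mu$ on diagonal $t$. Row $i$ has such a cell exactly when $\mu_i-i<t\le\lambda_i-i$. Therefore
$$d(t)-d(t+1)=\chi(t\in L)-\chi(t\in M).\tag{3}$$

Count the translates of the rim inwards, starting with the rim itself. The $m$th one meets $\lambda/\mu$ on the diagonals where $d\ge m$. So the intervals $[p_i,q_i]$ are the maximal intervals of the sets $\{t:d(t)\ge m\}$, for $m\ge1$.

By (3), $d$ changes by at most one at each step. Each descent of $d$ thus ends exactly one interval, and each ascent starts exactly one. Hence the $q_i$ list $L\setminus M$ and the $p_i-1$ list $M\setminus L$, without repetition. Any two of the intervals are nested or disjoint, so the pairs $\{p_i-1,q_i\}$ do not cross.

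Apply the Lemma with $a_i=q_i$ and $b_i=p_i-1$. Since $c=0$ and $a_i>b_i$, it reads
$$[L]^{k-1}[M]=\det\Big((-1)^{\chi(p_j>q_i)}\,[L-q_i+(p_j-1)]\Big).\tag{4}$$
Taking $v_t=(H_{t,\,\nu_j-j})_{j=1}^n$ gives $[C(\rho)]=S_{\rho/\nu}$ for every partition $\rho$, which proves the first identity. Taking $v_t=(H_{\nu_j-j,\,t})_{j=1}^n$ gives $[C(\rho)]=S_{\nu/\rho}$, which proves the second. ∎

## 3. The companion identities

Keep $L=C(\lambda)$ and $M=C(\mu)$. In the first two identities below, $[C(\rho)]$ may again be read as either $S_{\rho/\nu}$ or $S_{\nu/\rho}$.

**Arbitrary $\lambda$ and $\mu$** ([KY, Theorem 3.4]). Drop the assumption $\mu\subseteq\lambda$. Let $L\setminus M=\{a_1>\dots>a_k\}$ and $M\setminus L=\{b_1>\dots>b_k\}$. For $i<j$, the $i$th and $j$th pairs cross exactly when
$$(a_i-a_j)(b_i-a_j)(a_i-b_j)(b_i-b_j)<0,$$
that is, when $(a_i-b_j)(a_j-b_i)>0$. The sign on the right of (1) is therefore $(-1)^{\binom k2}\prod_{i,j}\operatorname{sgn}(a_i-b_j)$, and
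$$[L]^{k-1}[M]=(-1)^{\binom k2+\#\{(i,j)\,:\,b_j>a_i\}}\det\big((-1)^{\chi(b_j>a_i)}[L-a_i+b_j]\big).$$

**The Kreiman decomposition** ([KY, Theorem 4.5]). Here the cutting strip passes through the first cell of $\lambda/\mu$ on each diagonal that meets it. Its $m$th translate again meets $\lambda/\mu$ where $d\ge m$, so the intervals $[p_i,q_i]$ are the same as before. Apply the Lemma with $A=M$, $B=L$, $a_i=p_i-1$ and $b_i=q_i$, and absorb the factor $(-1)^k$ into the matrix:
$$[M]^{k-1}[L]=\det\big((-1)^{\chi(p_i>q_j)}[M-(p_i-1)+q_j]\big).$$
(The second formula of [KY, Theorem 4.5] is misprinted, with $\lambda$ and $\mu$ interchanged on the left.)

**Factorial Schur functions** ([KY, Corollary 4.11]). In (4), take $v_t=\big((x_i-y_1)\cdots(x_i-y_{t+n})\big)_{i=1}^n$ and divide by $\prod_{i<j}(x_i-x_j)^k$. This gives the corrected Morales–Pak–Panova identity
$$s_\lambda(x|y)^{k-1}s_\mu(x|y)=\det\big((-1)^{\chi(p_j>q_i)}s_{\lambda(q_i,p_j-1)}(x|y)\big).$$

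## 4. The generalized Hamel–Goulden formula

### Minors of $H$

Write $\Delta(X,Y)$ for the minor of $H$ with rows $X$ and columns $Y$, and put
$$d_{X,Y}(t)=\#\{x\in X:x\ge t\}-\#\{y\in Y:y\ge t\}.$$
Columns with index at least $t$ vanish in all rows with index less than $t$. This gives:

**(T)** If $d_{X,Y}(t)<0$, then $\Delta(X,Y)=0$. If $d_{X,Y}(t)=0$, then $\Delta(X,Y)$ is the product of its subminors on the indices $\ge t$ and on the indices $<t$.

In particular, an empty row of a skew shape $\alpha$ splits off as a factor $1$. Thus $S_\alpha=\Delta(X,Y)$, where the nonempty rows of $\alpha$ end at the contents in $X$ and begin at the contents in $Y+1$.

### Statement

Let $\mu\subsetneq\lambda\subseteq\nu$, and put $M=C(\mu)$, $L=C(\lambda)$, $N=C(\nu)$. Let $\gamma$ be a cutting strip, extended arbitrarily to be infinite in both directions. Let $G$ be the set of $t$ for which $\gamma$ steps upwards from diagonal $t$ to diagonal $t+1$.

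If a connected component $\alpha$ of $\nu/\lambda$ has contents $[u,u']$, call $[u-1,u']$ its *window*. The windows are disjoint. Let $W$ be their union, and assume
$$G\cap W=L\cap W=M\cap W.\tag{5}$$
This says that $\gamma$ and the boundaries of $\lambda$ and $\mu$ are parallel over each range of contents $[u-1,u'+1]$.

Form $\Gamma$ by sliding each $\alpha$ diagonally until it is glued to the southeast side of $\gamma$. Let $\Gamma[p,q]$ be the part of $\Gamma$ with contents in $[p,q]$. By convention, $S_{\Gamma[p,q]}$ is $1$ if $p=q+1$ and $0$ if $p>q+1$.

**Theorem 2.** *Assume (5), and let $\gamma$ cut $\lambda/\mu$ into $\theta_1,\dots,\theta_k$. For each component $\alpha$ of $\nu/\lambda$, let $r_\alpha$ be the number of $i$ such that $[p_i,q_i]$ contains all contents of $\alpha$. Then*
$$S_{\nu/\mu}\prod_\alpha S_\alpha^{\,r_\alpha-1}=\det\big(S_{\Gamma[p_j,q_i]}\big)_{i,j=1}^k .$$

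For $\nu=\lambda$, condition (5) is vacuous and this is the Hamel–Goulden formula. In general it is [KY, Theorem 5.4], except that their Definition 5.2 asks $\mu$ to be parallel to $\lambda$ only over $[u,u']$. The example after the proof shows that this weaker condition does not suffice.

### Proof

Add $n+1$ to all contents and re-index $H$ accordingly, so that $L,M,N\subseteq I=\{1,\dots,m\}$ for some $m$. Replace $G$ by $G\cap I$, and put
$$G'=(G\setminus W)\cup(N\cap W).$$
Over this range, the rows of $\Gamma$ end at the contents in $G'$ and begin at the contents in $G+1$.

The function $e=d_{N,L}$ counts the cells of $\nu/\lambda$ on each diagonal. For $t\notin W$ we have $e(t)=e(t+1)=0$, so $N$ and $L$ agree outside $W$. Together with (5), this gives $d_{G',G}=e$.

**Step 1: the vectors.** For $t\in I$, let $v_t$ be row $t$ of $H$, restricted to the columns $m,\dots,1$ in that order. Let $v_{-t}$ be $(-1)^{t-1}$ times the unit vector of column $t$. This is the standard way to make all minors maximal (see [P]): repeated expansion along the last row gives
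$$\big[X\cup-(I\setminus Y)\big]=\Delta(X,Y).$$
Put $A=G'\cup-(I\setminus G)$ and $B=N\cup-(I\setminus M)$. Then $[B]=S_{\nu/\mu}$, and $[A]=\prod_\alpha S_\alpha$ by (T). Moreover
$$A\setminus B=(G\setminus L)\cup-(M\setminus G),\qquad B\setminus A=(L\setminus G)\cup-(G\setminus M).\tag{6}$$

**Step 2: the strips are noncrossing chords.** On the southeast boundary path of a partition $\rho$, let edge $t$ be the edge separating a cell of content $t$ from one of content $t+1$. It is vertical exactly when $t\in C(\rho)$. For $t\in I$, label edge $t$ of $\lambda$ by $t$ and edge $t$ of $\mu$ by $-t$. Push the path of $\lambda$ slightly southeast and join the ends of the two paths. They now bound a disc, with the labels $-m,\dots,-1,1,\dots,m$ in cyclic order.

Join the centres of consecutive cells in each translate of $\gamma$. The resulting curves are disjoint. They cross a horizontal edge $t$, going up, exactly when $t\in G$. They cross a vertical edge $t$, going right, exactly when $t\notin G$. By (6), they enter the disc at the labels in $A\setminus B$ and leave it at those in $B\setminus A$.

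The chords so obtained are the strips $\theta_i$, together with an *empty strip* $[t+1,t]$ for each crossed edge $t$ common to both paths. We may add the empty strips to the list of $\theta_i$. Indeed, given an empty strip at $t$, every other strip has $q_i<t$ or $p_i-1>t$. The enlarged matrix is therefore block triangular, with the empty strip contributing a diagonal block $(1)$. Neither the determinant nor any $r_\alpha$ changes.

Now $\theta_i$ joins a label $a_i=\pm(p_i-1)$ to a label $b_i=\pm q_i$. These pairs do not cross, since the chords are disjoint. By (5) and (6), no $p_i-1$ or $q_i$ lies in $W$.

**Step 3: the entries.** Fix $i,j$ and put $s=p_j-1$, $q=q_i$. Removing $a_j$ from $A$ deletes row $s$ or adds column $s$. Inserting $b_i$ adds row $q$ or deletes column $q$. In every case $[A-a_j+b_i]=\Delta(X,Y)$, where $(X,Y)$ agrees with $(G',G)$ away from $s$ and $q$, and
$$d_{X,Y}(t)=e(t)+\chi(t\le q)-\chi(t\le s).$$

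If $q<s$, then $d_{X,Y}(s)=-1$ and the minor vanishes. Otherwise $d_{X,Y}(s)=d_{X,Y}(q+1)=0$, so (T) splits off the block on $[s,q]$. For $s=q$, this block has determinant $1$. For $s<q$, it has rows $\{q\}\cup(G'\cap(s,q))$ and columns $\{s\}\cup(G\cap(s,q))$, so its determinant is $S_{\Gamma[s+1,q]}$. The rest of the minor splits into one factor $S_\alpha$ for each window outside $[s,q]$. Thus in all cases
$$[A-a_j+b_i]=S_{\Gamma[p_j,q_i]}\prod_{\alpha\text{ left of }p_j-1}S_\alpha\prod_{\alpha\text{ right of }q_i}S_\alpha,\tag{7}$$
where left and right refer to the window of $\alpha$.

**Step 4: conclusion.** For diagonal entries, and for all nonzero entries, we have $|a_j|\le|b_i|$. Hence $\operatorname{sgn}(a_j-b_i)=-\operatorname{sgn}b_i$ for these entries. Since $c=0$, all signs in (1) cancel, leaving
$$\det\big([A-a_j+b_i]\big)=S_{\nu/\mu}\prod_\alpha S_\alpha^{k-1}.$$
For each $i$, the window of $\alpha$ lies left of $p_i-1$, right of $q_i$, or between them. The last case occurs $r_\alpha$ times. So the row and column factors in (7) contribute $\prod_\alpha S_\alpha^{k-r_\alpha}$. Each $S_\alpha$ is nonzero, since it specializes to a skew Schur function. Dividing by these factors proves the theorem. ∎

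### Why the hypothesis must be corrected

Take $\nu=(3,3,3)$, $\lambda=(3,3,2)$ and $\mu=(1,1)$, and let $\gamma$ be the rim of $\lambda$. Then $\nu/\lambda$ is a single cell of content $0$, and Definitions 5.1 and 5.2 of [KY] are satisfied. The strips have contents $[-2,2]$ and $[1,1]$, so $r_\alpha=1$, and $\Gamma=(3,3,3)/(2,1)$. For ordinary Schur functions, Pieri's rule evaluates the determinant as
$$s_{321}s_1-s_{11}s_{32}=s_{322}-s_{43},$$
whereas $s_{\nu/\mu}=s_{322}$.

All four entries of this determinant are skew Schur functions. So the example also shows that the converse statement [KY, Theorem 1.4] needs an additional hypothesis. I do not treat that converse here.
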